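\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\newtheorem{NB}{Remark}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
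\newcommand{\Sp}{\mathrm{Sp}}

\begin{document}
\title[Harmonics on symmetric spaces]{Harmonic separation of variables on a
symmetric space $G/K$:\\ a rank one phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G/K$ be an irreducible complex symmetric space with $G$ simply connected.
Richardson proved that $\C[G/K]\cong\C[G/K]^K\otimes H$ for some $K$-module $H$.
In the linear theory of Kostant and Rallis, $H$ is the solution space of a system
of differential equations, and Agricola and Goodman obtained the same conclusion
for the conjugation action of $\SL(2,\C)$. This paper shows that their theorem
extends to all spaces of rank one and that its natural extension to higher rank
is false. Apart from three split spaces of rank two, which are left undecided,
the canonical space $H$ is a joint kernel of algebraic differential operators if
and only if $G/K$ has rank one. If the rank is at least five, or if $G/K$ is
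classical of rank at least three, then no choice of $H$ that respects degrees is
such a kernel. The proofs rest on a uniqueness theorem for differential operators
that annihilate the plane waves attached to a subvariety of the flag variety.
Finally, a cofree torus action on a smooth affine fourfold is shown not to be
harmonic for any choice of $H$.
\end{abstract}
\maketitle

\section{Introduction}\noindent
Let a reductive group $K$ act on an affine variety $X$, and suppose that
multiplication gives an isomorphism
\begin{equation}\label{sep}
 \C[X]^K\otimes H\ \cong\ \C[X]
\end{equation}
for some $K$-stable subspace $H$; the action is then called \emph{cofree}. Our
subject is the question whether $H$ can be described by differential equations.
For the isotropy representation of a symmetric space it can, by the theorems of
Kostant and Kostant--Rallis (\cite{Kos63}, \cite{KR71}). Richardson
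(\cite{Ric79}, \cite{Ric82}) established (\ref{sep}) for the conjugation action
of a simply connected semisimple group $G$, and for the action of $K$ on a
symmetric space $G/K$. He asked for a construction of $H$ along the lines of the
linear case.

Agricola and Goodman \cite{AG03} call a cofree action \emph{harmonic} if $H$ can
be taken to be the joint kernel of finitely many invariant differential
operators. They showed that conjugation on $\SL(2,\C)$ is harmonic, and they
observed that their proof has no evident extension to other groups or to
symmetric spaces. Kostant and Michor \cite{KM03} obtained (\ref{sep}) for
$\SL(n,\C)$ by pulling back the harmonic polynomials of the Lie algebra; for
general groups their method needs a localization. Donkin \cite{Don88} and Baumann
\cite{Bau02} treated all conjugation actions by means of the filtration by
highest weights, but not in terms of differential equations.

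That filtration leads to a canonical choice $\HH$ of $H$ on every symmetric
space. It is defined by orthogonality, just as the harmonic polynomials are, and
for $\SL(2,\C)$ it is the space of \cite{AG03}. We recall its construction in
Section~\ref{s-harm}, and we show that in rank one it is the kernel of a single
explicit invariant operator (Theorem~\ref{rankone}).

Section~\ref{s-unique} contains the main tool. Each subvariety $Y$ of the flag
variety of $G/K$ determines a family of plane waves. Under an intersection
condition on $Y$, a differential operator that annihilates these plane waves must
annihilate a whole series of spherical representations, including their spherical
functions (Theorem~\ref{unique}). The reason is a Weyl group symmetry of the
symbol of the operator.

In Section~\ref{s-higher} we deduce the main results. With the possible exception
of $\SL_3/\SO_3$, $\Sp_4/\GL_2$ and $G_2/\SO_4$, the space $\HH$ is the solution
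space of a system of differential equations \emph{if and only if the rank is one}
(Theorem~\ref{main}). Among the conjugation actions of simple groups,
$\SL(2,\C)$ is thus the only case. Another choice of complements in the
filtration does not help: in rank at least five, and for classical spaces of rank
at least three, no $H$ for which (\ref{sep}) respects degrees is a solution space
(Theorem~\ref{degree}). These statements allow infinitely many operators, of any
order, invariant or not. For $\SL(3,\C)$ we also exhibit the obstruction by an
elementary residue formula.

Some hypothesis on $H$ is needed here, because the space of Kostant and Michor is
a solution space (Remark~\ref{cayley}). We do not decide whether every $G/K$
admits a solution space $H$ that fails to respect degrees. For general actions,
however, cofree does not imply harmonic: Section~\ref{s-counter} gives a smooth
example in which no choice of $H$ works.

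\section{Harmonic functions on $G/K$}\label{s-harm}

\subsection{Spherical representations and plane waves}
Let $G$ be a simply connected complex semisimple group with an involution
$\theta\neq1$. Put $K=G^\theta$, $X=G/K$, $o=eK$ and $\J=\C[X]^K$. We assume that
$X$ is irreducible. Thus either $G$ is simple, or $G=G_1\times G_1$ and $K=G_1$
acts on the simple group $X=G_1$ by conjugation. Write $\g=\kk+\p$ for the
eigenspace decomposition. Let $A$ be a maximal $\theta$-anisotropic torus, with
Lie algebra $\af$, dimension $r$ and little Weyl group $W$. We identify $\af$ with
$\af^*$ by the Killing form. Choose simple restricted roots
$\alpha_1,\ldots,\alpha_r$. They determine a decomposition
$\g=\n\oplus\af\oplus\kk$ and a parabolic subgroup $P=Z_G(A)N$, and $KP$ is dense
in $G$. Put $F=G/P$, and fix a Borel subgroup $B$ with $A\subset B\subset P$.

We use the following standard facts (\cite[Ch.~V, \S4]{Hel84}). There is a
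multiplicity free decomposition
\[
 \C[X]\ =\ \bigoplus_{\lambda\in\Lambda}C_\lambda,\qquad C_\lambda\cong V_\lambda,
\]
where $V_\lambda$ is irreducible with highest weight $\lambda\in\af^*$. The monoid
$\Lambda$ is free on generators $\mu_1,\ldots,\mu_r$, with $(\mu_i,\alpha_i)>0$
and $(\mu_i,\alpha_j)=0$ for $i\neq j$. No fundamental weight of $G$ occurs in two
of the $\mu_i$. A highest weight vector $v_\lambda$ spans a $P$-stable line, and
there is a unique $K$-fixed $\kappa_\lambda\in V_\lambda^*$ with
$\langle\kappa_\lambda,v_\lambda\rangle=1$. The space $C_\lambda\cap\J$ is spanned
by the spherical function $\varphi_\lambda$, normalized by
$\varphi_\lambda(o)=1$. We abbreviate $\varphi_i=\varphi_{\mu_i}$.

The \emph{plane waves} are the functions
\[
 e_{\lambda,b}(gK)\ =\ \langle g\kappa_\lambda,\,bv_\lambda\rangle
 \qquad(\lambda\in\Lambda,\ b\in G).
\]
They span $C_\lambda$, and up to a scalar $e_{\lambda,b}$ depends only on $bP$.
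The function $\Delta_i(b)=e_{\mu_i,b}(o)$ is a section of a homogeneous line
bundle $\LL_i$ on $F$. We put
\[
 Z\ =\ \{bP\in F:\ \Delta_1(b)=\cdots=\Delta_r(b)=0\}.
\]

\subsection{Spaces of harmonics}
For dominant real $\eta\in\af$ and $0\neq f\in\C[X]$, let $\deg_\eta f$ be the
largest value of $\lambda(\eta)$ such that $f$ has a nonzero component in
$C_\lambda$. Then $\deg_\eta(ff')\le\deg_\eta f+\deg_\eta f'$.

\begin{dfn}
A \emph{space of harmonics} is a $K$-stable subspace $H\subset\C[X]$ that
satisfies (\ref{sep}). It is \emph{degree preserving} if, for each dominant
$\eta$, every $f\neq0$ can be written as $\sum\psi_jh_j$ with $\psi_j\in\J$,
$h_j\in H$ and $\deg_\eta\psi_j+\deg_\eta h_j\le\deg_\eta f$. A \emph{solution
space} is the joint kernel in $\C[X]$ of an arbitrary family of algebraic
differential operators on $X$.
\end{dfn}

Let $U$ be a $\theta$-stable compact form of $G$, and give $\C[X]$ the inner
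product of $L^2(U/U\cap K)$. Define the \emph{canonical space}
$\HH=\bigoplus_\lambda\HH_\lambda$ by
\[
 \HH_\lambda\ =\ \{f\in C_\lambda:\ f\perp\varphi_i\,C_{\lambda-\mu_i}
 \mbox{ for } i=1,\ldots,r\},
\]
where $C_\nu=0$ for $\nu\notin\Lambda$. For $X=\SL(2,\C)$ this picks out the top
component of each $S^d\C^2\otimes(S^d\C^2)^*$, which is the choice made in
\cite{AG03}. Part (i) of the next proposition is the usual filtration argument,
for which we claim no originality. Part (ii) corresponds to the fact that powers
of nilpotent linear forms are harmonic polynomials.

\begin{prop}\label{canonical}
\begin{enumerate}
\item[(i)] $\HH$ is a degree preserving space of harmonics.
\item[(ii)] If $bP\in Z$, then $e_{\lambda,b}\in\HH$ for all $\lambda\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(i): Let $R=\bigoplus C_\lambda$, with the product obtained by projecting
$C_\lambda C_{\lambda'}$ to $C_{\lambda+\lambda'}$. This is the graded algebra of
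$\C[X]$ for the dominance order. After each weight is replaced by its dual, $R$
becomes the ring of sections of the products of $\LL_1,\ldots,\LL_r$, and the
$\varphi_i$ become multiples of the $\Delta_i$. This ring is Cohen--Macaulay
\cite{KeR87}.

Since the $\mu_i$ involve disjoint sets of fundamental weights, a theorem of
Panyushev (see \cite[Theorem 1(a)]{Avd12}) says that
$(\Delta_1,\ldots,\Delta_r):G\to\C^r$ is equidimensional. Now
$\mathrm{Spec}\,R$ is a union of strata indexed by the subsets
$S\subset\{1,\ldots,r\}$. The stratum for $S$ is a torus bundle over a flag
variety and has codimension at least $r-|S|$. In it the $\Delta_i$ with $i\in S$
define a subset of codimension $|S|$. Hence the $\varphi_i$ form a regular
sequence in $R$. As $\HH$ is a graded complement to the ideal they generate,
$R\cong\C[\varphi_1,\ldots,\varphi_r]\otimes\HH$. Induction on the dominance
order gives $\J=\C[\varphi_1,\ldots,\varphi_r]$, the isomorphism (\ref{sep}), and
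the condition on degrees.

(ii): The adjoint of the projected product
$C_{\mu_i}\otimes C_{\lambda-\mu_i}\to C_\lambda$ commutes with $U$, hence with
$G$. It therefore sends $e_{\lambda,b}$ to a multiple of
$e_{\mu_i,b}\otimes e_{\lambda-\mu_i,b}$. So for $f\in C_{\lambda-\mu_i}$ the
inner product $(e_{\lambda,b},\varphi_if)$ is a multiple of
$(e_{\mu_i,b},\varphi_i)$. The linear form $(\,\cdot\,,\varphi_i)$ on $C_{\mu_i}$
is $K$-invariant, so it is proportional to evaluation at $o$. Thus
$(e_{\mu_i,b},\varphi_i)$ is a multiple of $\Delta_i(b)=0$.
\end{proof}

\subsection{Spaces of rank one}
Suppose $r=1$, and write $C_n=C_{n\mu_1}$ and $\varphi=\varphi_1$. Scale and shift
the Casimir operator $\Omega$ of $G$ so that it acts on $C_n$ by $(n+c)^2$, where
$c>0$. Regard $\varphi$ as a multiplication operator. With a central variable
$s$, define
\[
 T(s)=[\Omega,[\Omega,\varphi]]+(2s-1)[\Omega,\varphi],\qquad
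 S(s)=T(-s-1)\,T(s).
\]
Then $S(s)S(-s)+S(-s)S(s)=\sum_jD_js^{2j}$ for certain $K$-invariant differential
operators $D_j$.

\begin{thm}\label{rankone}
If $X$ has rank one, then $\HH$ is the kernel of the $K$-invariant differential
operator $D=\sum_jD_j\Omega^j$.
\end{thm}

\begin{proof}
The function $\varphi$ is real on $U/U\cap K$, so multiplication by $\varphi$ is
symmetric. Hence it is a sum $\varphi_++\varphi_0+\varphi_-$ of operators that
map $C_n$ to $C_{n+1}$, $C_n$ and $C_{n-1}$. Here $\varphi_+$ is injective,
$\varphi_-$ is its adjoint, and $\HH=\ker\varphi_-$. On $C_n$, with $s=n+c$,
\begin{align*}
 [\Omega,\varphi]&=(2s+1)\varphi_++(1-2s)\varphi_-,\\
 [\Omega,[\Omega,\varphi]]&=(2s+1)^2\varphi_++(1-2s)^2\varphi_-.
\end{align*}
Therefore $T(s)=4s(2s+1)\varphi_+$ and $T(-s)=4s(2s-1)\varphi_-$ on $C_n$. It
follows that $S(s)$ acts on $C_n$ as a nonzero multiple of the invertible
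operator $\varphi_-\varphi_+$. Likewise $S(-s)$ acts as a multiple of
$\varphi_+\varphi_-$, and the factor is nonzero for $n\geq1$. Both operators
commute with $K$. In rank one $C_n$ is a multiplicity free $K$-module
\cite{Kos69}, so they commute with each other. Hence $D=2S(s)S(-s)$ on $C_n$, and
its kernel there is $\ker\varphi_+\varphi_-=\ker\varphi_-$.
\end{proof}

\section{Differential operators and plane waves}\label{s-unique}

\subsection{The symbol of an operator at a point}
We return to arbitrary rank. One has
\[
 U(\g)\ =\ U(\af)\oplus\big(\n\,U(\g)+U(\g)\,\kk\big).
\]
For $\nu\in\af^*$ let $\chi_\nu(u)$ be the value at $-\nu$ of the
$U(\af)$-component of $u$, and put
\[
 p_u(\nu,k)\ =\ \chi_\nu\big(\Ad(k^{-1})u\big)\qquad(k\in K).
\]
This is a regular function on $\af^*\times K$. If $\lambda\in\Lambda$, then
$\chi_\lambda(u)=\langle u\kappa_\lambda,v_\lambda\rangle$, and hence
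\begin{equation}\label{coef}
 p_u(\lambda,k)\ =\ \langle u\kappa_\lambda,\,kv_\lambda\rangle .
\end{equation}
Let $D$ be a differential operator on $X$, and fix $g\in G$. The linear form
$f\mapsto(Df)(gK)$ is obtained by lifting $f$ to $G$, applying some
left-invariant operator $u\in U(\g)$, and evaluating at $g$. For this $u$, which
depends on $g$, formula (\ref{coef}) gives
\begin{equation}\label{symbol}
 (De_{\lambda,gk})(gK)\ =\ p_u(\lambda,k)\qquad(\lambda\in\Lambda,\ k\in K).
\end{equation}

\subsection{Weyl group symmetry of leading coefficients}
The functions $p_u$ satisfy functional equations given by the standard
intertwining operators; this goes back to Kostant \cite{Kos69}. We need only the
following consequence for leading terms, which we prove directly. Below,
$O(t^{d-1})$ denotes a polynomial in $t$ of degree less than $d$.

\begin{lem}\label{reflect}
Let $\alpha$ be a simple restricted root, with reflection $s$. There are a
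representative $n_\alpha\in K$ of $s$ and an affine map $\sigma$ of $\af^*$ with
linear part $s$ that have the following property. Let $u\in U(\g)$ and
$\nu_0,\xi\in\af^*$, with $(\xi,\alpha)\neq0$. If
\[
 p_u(\nu_0+t\xi,k)\ =\ t^d\,q(k)+O(t^{d-1})\quad\mbox{for all $k\in K$,}
\]
then
\[
 p_u\big(\sigma(\nu_0+t\xi),k\big)\ =\ t^d\,q(kn_\alpha)+O(t^{d-1})
 \quad\mbox{for all $k\in K$.}
\]
\end{lem}

\begin{proof}
Let $\z=\ker\alpha\subset\af$, and let $\lf$ be the centralizer of $\z$ in $\g$.
Let $\n'$ be the sum of the positive root spaces not contained in $\lf$. Let
$K_\alpha$ be the connected subgroup with Lie algebra $\kk\cap\lf$, and choose
$n_\alpha$ in $K_\alpha$. There is an orthogonal decomposition
$\lf\cap\p=\z\oplus\p_\alpha$, in which $\p_\alpha$ is the isotropy representation
of a space of rank one. So the $K_\alpha$-orbit of $\alpha$ is dense in a quadric
$(x,x)=(\alpha,\alpha)$ of $\p_\alpha$.

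Choose a homogeneous basis $\{h_j\}$, of degrees $d_j$, for the classical
harmonic polynomials in $S(\p_\alpha)$, and view the $h_j$ as functions on
$\lf\cap\p$. Because $(\xi,\alpha)\neq0$, the functions
\begin{equation}\label{indep}
 m\ \longmapsto\ h_j\big(-\Ad(m)\xi\big)\qquad(m\in K_\alpha)
\end{equation}
are linearly independent. Let $\hat h_j\in U(\lf)$ be the symmetrization of
$h_j$.

The $h_j$ generate $S(\lf\cap\p)$ as a module over the algebra generated by $\z$
and the quadratic form. Also $\g=\n'+\lf+\kk$. Fix $k\in K$. By the
Poincar\'e--Birkhoff--Witt theorem we can write
\begin{equation}\label{expand}
 \Ad(k^{-1})u\ \equiv\ \sum_jz_j\hat h_j
 \qquad\mbox{modulo }\ \n'\,U(\g)+U(\g)\,\kk,
\end{equation}
where the $z_j$ are polynomials in $\z$ and the Casimir element of $\lf$. The
subspace by which we reduce is stable under $K_\alpha$, and all $\chi_\nu$ vanish
on it.

For $\lambda\in\Lambda$ the vector $v_\lambda$ is a highest weight vector for
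$\lf$, and $\Lambda$ is Zariski dense in $\af^*$. Hence
$\chi_\nu(z_jv)=c_j(\nu)\chi_\nu(v)$ for all $v\in U(\g)$, where $c_j(\nu)$ is a
polynomial in $\nu|_\z$ and in the Casimir eigenvalue $(\nu,\nu)+a(\nu,\alpha)$.
The constant $a$ depends only on $\alpha$. These quantities are invariant under
$\sigma(\nu)=s\nu-a\alpha$, so $c_j\circ\sigma=c_j$. From (\ref{expand}) we obtain,
for $m\in K_\alpha$,
\begin{equation}\label{rankonesum}
 p_u(\nu,km)\ =\ \sum_jc_j(\nu)\,\Big(h_j\big(-\Ad(m)\nu\big)
 +\mbox{terms of degree $<d_j$ in $\nu$}\Big).
\end{equation}

Put $\nu=\nu_0+t\xi$. The functions (\ref{indep}) are independent, so the leading
terms in $t$ of the summands cannot cancel. Hence
$c_j(\nu_0+t\xi)=a_jt^{d-d_j}+O(t^{d-d_j-1})$ for some $a_j\in\C$, and
\[
 q(km)\ =\ \sum_ja_j\,h_j\big(-\Ad(m)\xi\big).
\]
Now put $\nu=\sigma(\nu_0+t\xi)$ and $m=e$ in (\ref{rankonesum}). The factors
$c_j$ do not change. The result therefore has degree at most $d$, and the
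coefficient of $t^d$ is $\sum_ja_jh_j(-s\xi)=q(kn_\alpha)$.
\end{proof}

\subsection{A uniqueness theorem}
For $\xi\in\af$ let $L_\xi$ be the centralizer of $\xi$ in $G$, and let $K_\xi$ be
the identity component of $K\cap L_\xi$. Then
\[
 F_\xi\ =\ L_\xi P/P\ \subset\ F
\]
is a flag variety of $L_\xi$. The orbit $F_\xi^\circ=K_\xi P/P$ is open and dense
in $F_\xi$.

\begin{thm}\label{unique}
Let $Y\subset F$ be closed, let $\lambda\in\Lambda$, and let $\xi\in W\lambda$.
Assume that every $G$-translate of $F_\xi$ meets $Y$. If a differential operator
$D$ annihilates $e_{\nu,b}$ for all $\nu\in\Lambda$ and all $bP\in Y$, then $D$
annihilates $C_{m\lambda}$ for every $m\geq0$.
\end{thm}

\begin{proof}
We first note that a general translate of $F_\xi^\circ$ meets $Y$. Some
irreducible component $Y_0$ of $Y$ meets all translates of $F_\xi$. By Kleiman's
theorem \cite{Kle74}, general translates of subvarieties of a homogeneous space
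intersect properly. So for general $h\in G$ the nonempty set $hF_\xi\cap Y_0$ has
larger dimension than $h(F_\xi\setminus F_\xi^\circ)\cap Y_0$, and this proves the
assertion. Consequently, for all $g$ in a dense open subset of $G$,
\begin{equation}\label{meets}
 gk\,F_\xi^\circ\cap Y\neq\emptyset\quad\mbox{for all $k$ in a dense open subset
 of $K$.}
\end{equation}
Fix such a $g$, and choose $u$ as in (\ref{symbol}). Since $\Lambda$ is Zariski
dense, the hypothesis on $D$ gives
\begin{equation}\label{vanish}
 p_u(\nu,k)=0\quad\mbox{for all $\nu\in\af^*$, whenever $gkP\in Y$.}
\end{equation}

We claim that $p_u(t\lambda,k)$ vanishes identically. Suppose it does not, and
write $p_u(t\lambda,k)=t^dq(k)+O(t^{d-1})$ with $q\neq0$. For each integer
$t\geq0$ the group $K_\lambda$ preserves the line through $v_{t\lambda}$. It also
fixes $\kappa_{t\lambda}$, so it fixes $v_{t\lambda}$. By (\ref{coef}), $q$ is
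right $K_\lambda$-invariant.

We can pass from $\lambda$ to $\xi$ by a sequence of simple reflections, each of
which moves the vector to which it is applied. Apply Lemma~\ref{reflect} at every
step. We obtain $\nu_1\in\af^*$ and $n\in K$, with $\Ad(n)\lambda=\xi$, such that
\[
 p_u(\nu_1+t\xi,k)\ =\ t^d\,q'(k)+O(t^{d-1}),\qquad q'(k)=q(kn).
\]
The function $q'$ is nonzero, and it is right invariant under
$nK_\lambda n^{-1}=K_\xi$. By (\ref{meets}), for general $k$ there is
$k'\in K_\xi$ with $gkk'P\in Y$. Then (\ref{vanish}) gives $q'(k)=q'(kk')=0$. Thus
$q'=0$, and this contradiction proves the claim.

Since $KP$ is dense in $G$, the functions $e_{m\lambda,gk}$ with $k\in K$ span
$C_{m\lambda}$. The claim and (\ref{symbol}) now show that $(Df)(gK)=0$ for all
$f\in C_{m\lambda}$. This holds for general $g$, so $Df=0$.
\end{proof}

\begin{cor}\label{notsol}
Let $\xi\neq0$ lie in the rational span of $\Lambda$, and let $Y\subset F$ be a
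closed set that meets every translate of $F_\xi$. If a space of harmonics $H$
contains $e_{\nu,b}$ for all $\nu\in\Lambda$ and $bP\in Y$, then $H$ is not a
solution space.
\end{cor}

\begin{proof}
A positive multiple of $\xi$ lies in $W\lambda$ for some $\lambda\neq0$ in
$\Lambda$. By Theorem~\ref{unique}, every solution space that contains $H$ also
contains all the $\varphi_{m\lambda}$. But (\ref{sep}) implies that
$\dim(H\cap\J)=1$.
\end{proof}

\section{Symmetric spaces of higher rank}\label{s-higher}

\subsection{The canonical space}
From now on we name symmetric spaces up to finite coverings.

\begin{thm}\label{main}
Assume that $X$ is not one of $\SL_3/\SO_3$, $\Sp_4/\GL_2$, $G_2/\SO_4$. The
following are equivalent:
\begin{enumerate}
\item[(i)] $X$ has rank one;
\item[(ii)] $\HH$ is the kernel of a $K$-invariant differential operator;
\item[(iii)] $\HH$ is a solution space.
\end{enumerate}
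In particular, for the conjugation action of a simple simply connected group,
these conditions hold only for $\SL(2,\C)$.
\end{thm}

\begin{proof}
Theorem~\ref{rankone} shows that (i) implies (ii), and (ii) trivially implies
(iii). Suppose $r\geq2$. Number the simple roots so that $\alpha_1$ is an end node
of the Dynkin diagram and $\alpha_2$ is its neighbor. If $r=2$, we require in
addition that the multiplicities of $\alpha_2$ and $2\alpha_2$ add up to at least
two. This can be arranged unless the restricted root system is reduced with all
multiplicities equal to one, which happens only for the three excluded spaces
(\cite[Ch.~X]{Hel78}).

Let $s_1$ be the reflection in $\alpha_1$, and put $\xi=s_1\mu_1$. By
Proposition~\ref{canonical} and Corollary~\ref{notsol}, it is enough to show that
$Z$ meets every translate of $F_\xi$. We prove that arbitrary sections of
$\LL_1,\ldots,\LL_r$ over $F_\xi$ have a common zero.

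The simple restricted roots of $L_\xi$ are $\beta_j=s_1\alpha_j$ for
$2\le j\le r$. From $(\mu_i,\beta_j)=(s_1\mu_i,\alpha_j)$ we get
\begin{equation}\label{pairing}
 (\mu_i,\beta_j)>0\ \mbox{ if $i=j$ or $(i,j)=(1,2)$},\qquad
 (\mu_i,\beta_j)=0\ \mbox{ otherwise.}
\end{equation}
Let $F^{(j)}$ be the quotient of $L_\xi$ by the parabolic subgroup that contains
$L_\xi\cap P$ and whose Levi factor has the simple restricted roots
$\beta_{j+1},\ldots,\beta_r$. We have a tower of fibrations
\[
 F_\xi=F^{(r)}\longrightarrow F^{(r-1)}\longrightarrow\cdots
 \longrightarrow F^{(2)},
\]
whose fibers are connected, projective and of positive dimension. By
(\ref{pairing}), $\LL_1$ and $\LL_2$ descend to ample bundles on $F^{(2)}$. For
$j\geq3$, the bundle $\LL_j$ descends to $F^{(j)}$ and is ample on the fibers of
$F^{(j)}\to F^{(j-1)}$. The given sections descend as well.

The dimension of $F^{(2)}$ is the number of positive restricted roots of $L_\xi$
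that involve $\beta_2$, counted with multiplicity. It is at least two. For $r=2$
this is our requirement on $\alpha_2$, and for $r\geq3$ it holds because
$\beta_2$ has a neighbor among the $\beta_j$. So the first two sections have a
common zero in $F^{(2)}$. The third section has a zero in the fiber over that
point, and we continue up the tower in the same way.
\end{proof}

\begin{NB}
In the cases of rank $r\geq2$ just treated, the proof shows that every
differential operator that annihilates $\HH$ also annihilates
$\bigoplus_mC_{m\mu_1}$. In particular it annihilates the basic invariant
$\varphi_1$.
\end{NB}

\subsection{Arbitrary degree preserving spaces}
Let $\tau$ be a nontrivial one-parameter subgroup $\C^*\to K$. Let $Q_\tau$ be the
parabolic subgroup of $G$ whose Lie algebra is the sum of the nonnegative weight
spaces of $\tau$, and let $Q$ be the conjugate of $Q_\tau$ that contains $B$. We
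view $G/Q$ as the variety of conjugates of $Q$. The $K$-orbit
$\OO_\tau\subset G/Q$ of $Q_\tau$ is closed, because $K\cap Q_\tau$ is parabolic
in $K$.

The largest weight of $\tau$ on $C_\lambda$ is $\lambda(\eta)$, where $\eta$ is
the projection to $\af$ of the dominant $G$-conjugate of $\tau$. This $\eta$ is
dominant. Since $X$ is irreducible, $\lambda(\eta)>0$ for all $\lambda\neq0$ in
$\Lambda$.

\begin{lem}\label{forced}
Let $H$ be a degree preserving space of harmonics.
\begin{enumerate}
\item[(i)] If $f$ has weight $d$ under $\tau$ and $\deg_\eta f\le d$, then
$f\in H$.
\item[(ii)] Suppose that, for some rational $\xi\neq0$ in $\af$, every translate
of $L_\xi Q/Q$ meets $\OO_\tau$. Then $H$ is not a solution space.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Write $f=\sum\psi_jh_j$ with $\deg_\eta\psi_j+\deg_\eta h_j\le d$. As $H$ and
the $C_\lambda$ are $K$-stable, we may replace each $h_j$ by its component of
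weight $d$. If that component is nonzero, then its degree is at least $d$, so
$\psi_j$ is constant.

(ii): The set $Y=\{bP:\ bQ\in\OO_\tau\}$ is the image of a closed subset of $G/B$,
so it is closed. By hypothesis it meets every translate of $F_\xi$. If
$bQb^{-1}=Q_\tau$, then $bv_\lambda$ is fixed by the unipotent radical of
$Q_\tau$, and so it has the largest $\tau$-weight in $V_\lambda$. Hence
$e_{\lambda,b}\in H$ by (i). Since $H$ is $K$-stable, the same is true for all
$bP\in Y$. Now apply Corollary~\ref{notsol}.
\end{proof}

\begin{thm}\label{degree}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $X$ has rank at least five;
\item[(b)] $X$ is classical and has rank at least three;
\item[(c)] $X$ is the group $\SL(3,\C)$.
\end{enumerate}
Then no degree preserving space of harmonics on $X$ is a solution space.
\end{thm}

\begin{proof}
We verify the hypothesis of Lemma~\ref{forced}(ii). The exceptional spaces of
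rank at least five are the groups $E_6$, $E_7$, $E_8$ and the three split spaces
of these types (\cite[Ch.~X]{Hel78}).

When $X$ is a group $G_1$, the hypothesis takes the following form. Take $\tau$
dominant, with parabolic subgroup $Q_1\subset G_1$, and let $y$ be the base point
of $G_1/Q_1$. Then $G/Q=G_1/Q_1\times G_1/Q_1$, and $\OO_\tau$ is the diagonal.
Write $\xi=(x,-x)$, and let $L$ be the centralizer of $x$ in $G_1$. The group $B$
is a product of two opposite Borel subgroups, so $L_\xi Q/Q=Ly\times Lw_0y$, where
$w_0$ is the longest element of the Weyl group. Thus we need any two translates
of $Ly$ and $Lw_0y$ to meet.

\smallskip\noindent
\emph{Classical spaces.} The nonzero weights of $A$ on the defining
representation are $\varepsilon_1,\ldots,\varepsilon_n$ if the restricted root
system has type $A_{n-1}$, and $\pm\varepsilon_1,\ldots,\pm\varepsilon_r$
otherwise. The highest one is $\varepsilon_1$. Let $\xi$ (or $x$, for a group) be
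dual to $\varepsilon_2$. In type $A_{n-1}$ we add a scalar matrix, which does not
change the centralizer, so that $\xi$ becomes the projection onto the
$\varepsilon_2$-weight space. In all cases $\xi$ then vanishes on the highest and
lowest weight spaces.

For $\SL_n/\SO_n$ and $\SL_{2n}/\Sp_{2n}$, choose $\tau$ so that $Q_\tau$ is the
stabilizer of a flag $\C v\subset v^\perp$ with $v$ isotropic. In the other cases
choose $\tau$ so that $Q_\tau$ (or $Q_1$) is the stabilizer of a line $\C v$, with
$v$ isotropic if there is a form. If the defining representation is reducible
under $K$, take $v$ in a summand of largest dimension.

The orbit $L_\xi Q/Q$ consists of the points whose defining vectors and covectors
are annihilated by $\xi$. Hence each of its translates meets $\OO_\tau$ in a set
defined by $c$ linear equations in $v$, where $c$ is given in the table
($p\geq r$ throughout).
\[
\begin{array}{l|c|l|c}
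 X & \mbox{rank} & \OO_\tau & c\\ \hline
 \SL_n/\SO_n & n-1 & \mbox{quadric in }\PP^{n-1} & 2\\
 \SL_{2n}/\Sp_{2n} & n-1 & \PP^{2n-1} & 4\\
 \SL_{p+r}/\mathrm{S}(\GL_p\times\GL_r) & r & \PP^{p-1} & 2\\
 \SO_{p+r}/\SO_p\times\SO_r & r & \mbox{quadric in }\PP^{p-1} & 2\\
 \Sp_{2p+2r}/\Sp_{2p}\times\Sp_{2r} & r & \PP^{2p-1} & 4\\
 \Sp_{2n}/\GL_n & n & \PP^{n-1} & 2\\
 \SO_{2n}/\GL_n & [n/2] & \PP^{n-1} & 4\\
 \SL_n & n-1 & \PP^{n-1} & 2\\
 \SO_n & [n/2] & \mbox{quadric in }\PP^{n-1} & 4\\
 \Sp_{2n} & n & \PP^{2n-1} & 4
\end{array}
\]
The intersection is nonempty whenever $\dim\OO_\tau\geq c$. This inequality holds
for $\SL_3$. It also holds in rank at least three, except for
$\SO_6/\SO_3\times\SO_3$, and that space coincides with $\SL_4/\SO_4$.

\smallskip\noindent
\emph{The groups $E_6$, $E_7$, $E_8$.} Let $Q_1$ be the standard parabolic
subgroup whose Levi factor has derived group $S$ of type $D_4$. Let $x$ be the
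coroot of the branch node. Then $w_0x=-x$, so $Lw_0y=w_0Ly$, and we must show that
any two translates of $Ly$ meet.

The roots outside $S$ take only the values $0,\pm1$ on the coroots of $S$. Hence
the tangent space of $G_1/Q_1$ at $y$ is a sum of trivial and $8$-dimensional
$S$-modules. The tangent space of $Ly$ is the kernel of $x$ in it. This kernel
contains the trivial summands, and it meets each $8$-dimensional summand in a
nondegenerate subspace of dimension four. The group $\SO_8$ is transitive on such
subspaces, so a general $s\in S$ moves each of them to a complement. Thus $Ly$ and
$sLy$ meet transversally at $y$. It follows that $gLy$ meets $Ly$ for all $g$ near
$s$. The condition is Zariski closed in $g$, so it holds for all $g$.

\smallskip\noindent
\emph{The split spaces of type $E_6$, $E_7$, $E_8$.} Here $A$ is a maximal torus,
and $\dim K=36$, $63$, $120$ respectively. There is a fundamental weight $\omega$
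whose adjoint orbit has dimension $32$, $54$, $114$ respectively. So every point
of this orbit has a stabilizer of positive dimension in $K$. By Luna's theorem
\cite{Lun72}, the general orbits of a reductive subgroup of $G$ on $G/L_\omega$
are closed. Hence the stabilizer of a general point $\xi'$ is reductive, and it
contains a nontrivial one-parameter subgroup $\tau$.

Choose $h\in G$ such that the torus $hAh^{-1}$ contains $\tau$, its Lie algebra
contains $\xi'$, and $hBh^{-1}\subset Q_\tau$. Then $\xi=\Ad(h^{-1})\xi'$ lies in
$W\omega$, and $hL_\xi Q/Q$ meets $\OO_\tau$. There are only countably many pairs
$(\xi,\OO_\tau)$. For each of them the translate $hL_\xi Q/Q$ depends only on the
point $\Ad(h)\xi$, and the points for which it meets $\OO_\tau$ form a closed
subset of the orbit of $\omega$. These closed subsets cover a dense open set, so
one of them is the whole orbit.
\end{proof}

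\subsection{The conjugation action of $\SL(n,\C)$}
In the smallest case the obstruction can be seen without Section~\ref{s-unique}.

\begin{exa}
Let $X=\SL(3,\C)$. For a vector $v$ and a covector $\ell$ with $\ell(v)=0$, put
\[
 a(g)=\ell(gv),\qquad b(g)=\ell(g^{-1}v),\qquad f(g)=\det(g^{-1}v,\,v,\,gv).
\]
Take $\tau$ with weight $2$ on $v$ and weight $-1$ on a complement. Then $a$, $b$,
$f$ have weights $3$, $3$, $6$, and these numbers also bound their degrees. By
Lemma~\ref{forced}(i), every degree preserving $H$ contains $a^ib^jf^k$ for all
$i,j,k\geq0$.

Let $D$ annihilate $H$. The quotient $D(a^ib^jf^k)/(a^ib^jf^k)$ is a polynomial in
$i,j,k$, so $D$ also annihilates $a^{-2}b^3f^{-1}$. Take $\ell=(1,1,1)$ and
$v=(z,1,-1-z)$. For general $g$ we have
\begin{equation}\label{residue}
 \mathop{\mathrm{Res}}_{a=0}\ \frac{b^3\,dz}{a^2f}\ =\ \tr(g).
\end{equation}
Indeed, the residue is a conjugation invariant of the pair $(g,\C\ell)$, so we may
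take $g=\mathrm{diag}(x_1,x_2,x_3)$. Then $f=v_1v_2v_3\prod_{i<j}(x_j-x_i)$. The
other poles of the form are the three points $v_i=0$, with residues
$-x_i^3/\prod_{j\neq i}(x_i-x_j)$, and these add up to $-(x_1+x_2+x_3)$. Applying
$D$ under the contour integral in (\ref{residue}), we find that $D(\tr)=0$.
\end{exa}

\begin{NB}\label{cayley}
The condition on degrees cannot be omitted from Theorem~\ref{degree}. Let
$X=\SL(n,\C)$ and $\Phi(g)=g-\tr(g)\cdot\mathbf{1}/n$. By
\cite[Theorem 3.2]{KM03}, the pullback $H$ under $\Phi$ of the harmonic
polynomials on $\mathfrak{sl}(n,\C)$ is a space of harmonics. The map $\Phi$ is
\'etale at the identity. Pull back the basic invariant operators with constant
coefficients, and clear denominators by a power of the Jacobian of $\Phi$. Suppose
the resulting operators annihilate $f\in\C[X]$. Then all terms of the Taylor
series of $f$ in the coordinates $\Phi$ are harmonic. They belong to finitely many
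$K$-types, each of finite multiplicity in the harmonic polynomials \cite{Kos63}.
So the series is finite and $f\in H$. Thus $H$ is a solution space, and by
Theorem~\ref{degree} it is not degree preserving when $n\geq3$.
\end{NB}

\section{A cofree action that is not harmonic}\label{s-counter}\noindent
For general actions, the freedom in the choice of $H$ used in
Remark~\ref{cayley} may be absent. Let $X\subset\C^5$ be the hypersurface
\[
 w\,pq\ =\ 1+p+q,\qquad\mbox{where } p=x_1y_1,\ q=x_2y_2.
\]
Let $T=(\C^*)^2$ act so that $x_i$ has weight $\varepsilon_i$, $y_i$ has weight
$-\varepsilon_i$, and $w$ is fixed.

\begin{thm}
The variety $X$ is smooth and irreducible. The action of $T$ on $X$ is cofree, but
it is not harmonic.
\end{thm}

\begin{proof}
The equation is linear in $w$ with coprime coefficients, so $X$ is irreducible.
Its derivative with respect to $w$ is $pq$. At a point of $X$ with $p=0$ we have
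$q=-1$, and the derivative with respect to $x_2$ is $-y_2\neq0$. The case $q=0$ is
symmetric. Hence $X$ is smooth.

The invariants are $\J=\C[p,q,w]/(wpq-1-p-q)$. For $m\in\Z^2$ let $f_m$ be the
monomial of weight $m$ in $x_1,y_1,x_2,y_2$ that is divisible by neither $p$ nor
$q$. The weight space of weight $m$ in $\C[X]$ is $\J f_m$, so the action is
cofree. Since $\J\subset\C[p^{\pm1},q^{\pm1}]$, every unit of $\J$ has the form
$c\,p^iq^j$. The zero sets of $p$ and $q$ in $X$ are nonempty and disjoint, so the
units are constant. Therefore the only $T$-stable space $H$ that satisfies
(\ref{sep}) is the span of the $f_m$.

Let $D$ be a differential operator that annihilates $H$. It annihilates
$y_1^ix_2^j$, $x_1^iy_2^j$ and $y_1^iy_2^j$ for all $i,j\geq0$. Applying $D$ to one
of these monomials multiplies it by a polynomial in $i$ and $j$ whose coefficients
are rational functions on $X$. So $D$ annihilates them for all $i,j\in\Z$. In
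particular $D$ annihilates
\[
 \frac{x_2}{y_1}+\frac{x_1}{y_2}+\frac{1}{y_1y_2}
 \ =\ x_1x_2\,\frac{q+p+1}{pq}\ =\ w\,x_1x_2 .
\]
This is a regular function that does not lie in $H$.
\end{proof}

\begin{thebibliography}{KeR87}

\bibitem[AG03]{AG03}
I.~Agricola and R.~Goodman, \emph{The algebra of $K$-invariant vector fields on a
symmetric space $G/K$}, Michigan Math. J. \textbf{51} (2003), 607--630.

\bibitem[Avd12]{Avd12}
R.~Avdeev, \emph{Affine spherical homogeneous spaces with good quotient by a
maximal unipotent subgroup}, Sb. Math. \textbf{203} (2012); arXiv:1106.5677.

\bibitem[Bau02]{Bau02}
P.~Baumann, \emph{Canonical bases and the conjugating representation of a
semisimple group}, Pacific J. Math. \textbf{206} (2002), 25--37.

\bibitem[Don88]{Don88}
S.~Donkin, \emph{On conjugating representations and adjoint representations of
semisimple groups}, Invent. Math. \textbf{91} (1988), 137--145.

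\bibitem[Hel78]{Hel78}
S.~Helgason, \emph{Differential Geometry, Lie Groups, and Symmetric Spaces},
Academic Press, New York, 1978.

\bibitem[Hel84]{Hel84}
S.~Helgason, \emph{Groups and Geometric Analysis}, Academic Press, Orlando, 1984.

\bibitem[KeR87]{KeR87}
G.~Kempf and A.~Ramanathan, \emph{Multi-cones over Schubert varieties}, Invent.
Math. \textbf{87} (1987), 353--363.

\bibitem[Kle74]{Kle74}
S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math.
\textbf{28} (1974), 287--297.

\bibitem[Kos63]{Kos63}
B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math.
\textbf{85} (1963), 327--404.

\bibitem[Kos69]{Kos69}
B.~Kostant, \emph{On the existence and irreducibility of certain series of
representations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

\bibitem[KM03]{KM03}
B.~Kostant and P.~Michor, \emph{The generalized Cayley map from an algebraic group
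to its Lie algebra}, The Orbit Method in Geometry and Physics, Birkh\"auser, 2003;
arXiv:math/0109066.

\bibitem[KR71]{KR71}
B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with
symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[Lun72]{Lun72}
D.~Luna, \emph{Sur les orbites ferm\'ees des groupes alg\'ebriques r\'eductifs},
Invent. Math. \textbf{16} (1972), 1--5.

\bibitem[Ric79]{Ric79}
R.~W.~Richardson, \emph{The conjugating representation of a semisimple group},
Invent. Math. \textbf{54} (1979), 229--245.

\bibitem[Ric82]{Ric82}
R.~W.~Richardson, \emph{Orbits, invariants and representations associated to
involutions of reductive groups}, Invent. Math. \textbf{66} (1982), 287--312.

\end{thebibliography}
\end{document}
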